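# A slow clock for parity objectives in countable MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer, Mayr, Shirmohammadi and Wojtczak classified the parity objectives for which countable Markov decision processes admit memoryless deterministic optimal or ε-optimal strategies. Their central theorem treats optimal strategies for the colours {0,1,2} under finite branching. We prove it by writing down one potential function and playing greedily. The proof uses no auxiliary MDP, no theorem on reachability or safety, and no limit of strategies. We also give short, self-contained proofs of the rest of the classification.

## 1. Introduction

### Setting

An MDP has a countable set $S$ of states, each either *controlled* or *random*. Every state has a nonempty set of successors. A random state $s$ carries a distribution $P(s,\cdot)$ whose support is its set of successors.

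A *strategy* $\pi$ maps each history ending in a controlled state to a distribution on the successors of that state. Together with an initial state $s$, it defines a law $\mathbb P_s^\pi$ on plays $X_0X_1\cdots$.

A strategy is *MD* (memoryless deterministic) if it picks one fixed successor at each controlled state. It is *FR* (finite-memory randomized) if it has finitely many memory modes, and its randomized moves and mode updates depend only on the current mode and state. The pairs (mode, state) then form a Markov chain.

A colouring $c:S\to\mathbb N$ with finite range defines the set $W$ of *winning* plays, those in which the largest colour seen infinitely often is even. The *value* of $s$ is $v(s)=\sup_\pi\mathbb P_s^\pi(W)$. A strategy is *ε-optimal from $s$* if it wins with probability at least $v(s)-\varepsilon$. It is *optimal from $s$* if this holds with $\varepsilon=0$. Optimal strategies need not exist.

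The Mostowski hierarchy consists of the colour ranges $\{0,\dots,n\}$ and $\{1,\dots,n+1\}$ for $n\ge1$. Büchi is $\{1,2\}$ and co-Büchi is $\{0,1\}$. To express reaching or avoiding a set $T$, make each state of $T$ absorbing. For reachability, colour $T$ with 0 and the rest with 1. For safety, colour $T$ with 1 and the rest with 0, or the rest with 2.

### The theorem

The classification of [1] says that MD strategies suffice exactly in the following cases.

| | ε-optimal strategies | optimal strategies, where they exist |
|---|---|---|
| arbitrary branching | reachability | reachability, safety, Büchi |
| finite branching | reachability, safety, co-Büchi | all objectives within {0,1,2} |

In every other case, even FR strategies can fail completely. We prove this as three theorems, using the following hypothesis.

> **(F)** Every controlled state of colour 0 has finitely many successors.

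**Theorem A.** *Suppose the colours lie in $\{0,1,2\}$ and (F) holds. Then a single MD strategy is optimal from every state that has an optimal strategy.*

**Theorem B.** *Suppose the colours lie in $\{0,1\}$ and (F) holds. Then for every $\varepsilon>0$, a single MD strategy is ε-optimal from every state.*

**Theorem C.** *In each case below, there is an MDP with an initial state from which every FR strategy wins with probability 0, while deterministic strategies win with probability arbitrarily close to 1:*

1. *safety, with infinite branching;*
2. *co-Büchi, with infinite branching;*
3. *Büchi, with finite branching;*
4. *colours $\{1,2,3\}$, with finite branching.*

*In cases 2 and 4, a deterministic strategy wins with probability 1.*

Hypothesis (F) holds under finite branching. It also holds for Büchi, where colour 0 is absent, and for reachability, where states of colour 0 are absorbing. So Theorems A and B give every entry of the table.

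Theorem C excludes everything else. Every Mostowski class contains safety. Every class except Büchi contains co-Büchi, as $\{0,1\}$ or $\{2,3\}$. Every class except co-Büchi contains Büchi. Every class not within $\{0,1,2\}$ contains $\{1,2,3\}$.

### Previous proofs

Theorem A contains the central result of [1], Theorem 16, and also its Theorem 12. The proof of Theorem 16 in [1] has five components:

- a reduction to almost-sure winning, by a conditioned MDP and a comparison of measures (Theorem 5, Lemmas 6 and 8);
- an infinite patching construction that removes the dependence on the initial state (Lemma 7);
- Ornstein's theorem [2] on MD strategies for almost-sure reachability (Theorem 10);
- optimal safety strategies, with estimates for two level sets of the safety value (Proposition 13, Lemmas 14 and 15);
- a switching argument showing that the safety and reachability strategies can be combined (Proposition 17).

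The reachability case of Theorem B is due to Ornstein [2]. The co-Büchi case [1, Theorem 19] is deduced from it, again using two level sets of the safety value.

Techniques in this area are surveyed in [3] and extended to strategies with step counters in [4]. In [5], the conditioned MDP is developed further, and Ornstein's "plastering" construction is extended to all prefix-independent objectives. The recent complete certificates for ω-regular properties of Markov chains [6] also use a decomposition into safety and reachability. I know of no earlier proof of Theorem A that avoids such reductions.

### What is new

The contribution is the proof. Hypothesis (F) is only a convenient way to treat several known cases together.

For Theorem A, one construction replaces all five components. An optimal strategy must make value-preserving moves, but such moves can postpone winning forever. To measure the delay, let $N$ count the visits to colour 1 before the first visit to colour 2. One would like to break ties by the expectation of $N$ on winning plays, but it may be infinite. We therefore slow the clock. For a sufficiently slowly growing unbounded function $f$, the potential

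$$V(s)=\inf_{\pi\text{ optimal from }s}\mathbb E_s^\pi[f(N);W]$$

is finite at every state that has an optimal strategy. Here $\mathbb E[Z;W]$ denotes the integral of $Z$ over $W$. Breaking ties by $V$ gives the required strategy.

For Theorem B, a short discounting argument replaces the safety analysis. We then apply Ornstein's plastering argument [2, 3, 5], which we give in full. Thus co-Büchi needs no work beyond a proof of Ornstein's theorem itself.

The examples for Theorem C are essentially those of [1], which credits cases 1 and 3 to earlier work. We verify all four at once.

Several ingredients have precedents. Kura and Unno [7] use the counter $N$ to verify Markov chains, through its expectation when that is finite and through its whole distribution in general. Unbounded supermartingales certify recurrence and termination in [8, 9, 10]. Our final step for Theorem A is the "thrifty and equalizing" principle of Dubins and Savage [11]. Approximation by discounting is classical [12, 13].

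## 2. Tools

Besides elementary probability, we use two textbook facts [14] about a nonnegative supermartingale $(Y_n)$ with $\mathbb EY_0<\infty$. It converges almost surely to a finite limit. It also satisfies the maximal inequality $\mathbb P(\sup_nY_n>a)\le\mathbb EY_0/a$ for $a>0$.

Given a state $s$ and a strategy $\pi$, write $q(t)=\mathbb P_s^\pi(X_1=t)$. Let $\pi'$ be the continuation of $\pi$ after $s$, so that $\pi'(\rho)=\pi(s\rho)$ for histories $\rho$. For every nonnegative measurable function $\Phi$ on plays, conditioning on the first move gives

$$\mathbb E_s^\pi[\Phi(X_1X_2\cdots)]=\sum_tq(t)\,\mathbb E_t^{\pi'}[\Phi].\tag{1}$$

Such sums always range over the support of $q$.

Membership in $W$ ignores finite prefixes, and the controller can continue nearly optimally after any first move. Hence, for every possible first-move distribution $q$,

$$\sum_tq(t)v(t)\le v(s).\tag{2}$$

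In particular, $v(X_n)$ is a supermartingale under every strategy.

## 3. Proof of Theorem A

Let $N$ be the number of positions of colour 1 before the first position of colour 2. If colour 2 never occurs, count all positions of colour 1. Then $N$ is finite on every winning play, and every losing play has a suffix on which $N=\infty$.

### Step 1. Value-preserving moves

Let $\mathrm{Opt}(s)$ be the set of strategies that are optimal from $s$. Put $S^*=\{s:\mathrm{Opt}(s)\neq\emptyset\}$, which we may assume is nonempty. For $\pi\in\mathrm{Opt}(s)$, (1) and (2) give

$$v(s)=\sum_tq(t)\,\mathbb P_t^{\pi'}(W)\le\sum_tq(t)v(t)\le v(s).$$

So equality holds throughout, and $\pi'\in\mathrm{Opt}(t)$ whenever $q(t)>0$.

If $s$ is controlled, then by (2) no successor has a larger value than $s$. Hence $q$ is supported on

$$K(s)=\{t\in S^*: t\text{ is a successor of }s\text{ and }v(t)=v(s)\}.$$

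In particular, $K(s)$ is nonempty. It follows that if a play starts in $S^*$ and the controller always moves from $s$ into $K(s)$, then the play stays in $S^*$ and $v(X_n)$ is a martingale.

### Step 2. The slow clock

For each $s\in S^*$, choose $\pi_s\in\mathrm{Opt}(s)$ and a weight $a_s>0$, with $\sum_sa_s=1$. Define a finite measure on $\mathbb N$ by

$$\mu(n)=\sum_{s\in S^*}a_s\,\mathbb P_s^{\pi_s}(W\cap\{N=n\}).$$

Every finite measure on $\mathbb N$ integrates some positive, strictly increasing, unbounded function $f$. Here is the classical construction. The numbers $r_n=2^{-n}+\sum_{j\ge n}\mu(j)$ decrease strictly to 0, and $f(n)=1/\sqrt{r_n}$ satisfies

$$\sum_n\mu(n)f(n)\le\sum_n\frac{r_n-r_{n+1}}{\sqrt{r_n}}\le2\sum_n\left(\sqrt{r_n}-\sqrt{r_{n+1}}\right)<\infty.$$

Since every weight $a_s$ is positive, the potential

$$V(s)=\inf_{\pi\in\mathrm{Opt}(s)}\mathbb E_s^\pi[f(N);W]$$

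is finite for every $s\in S^*$.

### Step 3. The potential decreases

For $s\in S^*$ of colour 0 or 1, put

$$V^+(s)=\begin{cases}\sum_tP(s,t)V(t)&\text{if $s$ is random,}\\ \inf_{t\in K(s)}V(t)&\text{if $s$ is controlled.}\end{cases}$$

For every $\pi\in\mathrm{Opt}(s)$, Step 1 and (1) give

$$V^+(s)\le\sum_tq(t)V(t)\le\sum_tq(t)\,\mathbb E_t^{\pi'}[f(N);W]=\mathbb E_s^\pi[f(N-c(s));W].\tag{3}$$

Since $f$ is increasing, taking the infimum over $\pi$ shows that the *gap* $g(s)=V(s)-V^+(s)$ is nonnegative.

At colour 1 we can say more. For each integer $k\ge1$, there is $\eta_k>0$ such that

$$f(n)-f(n-1)\ge\eta_k\,(k-f(n))\qquad\text{for all }n\ge1.$$

Indeed, the left side is always positive, and $k-f(n)$ is positive for only finitely many $n$. Suppose $c(s)=1$, so that $N\ge1$. Substituting in (3) and using $\mathbb P_s^\pi(W)=v(s)$ gives

$$V^+(s)\le(1+\eta_k)\,\mathbb E_s^\pi[f(N);W]-\eta_k\,k\,v(s).$$

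Take the infimum over $\pi\in\mathrm{Opt}(s)$ and rearrange:

$$k\,v(s)\le V(s)+g(s)/\eta_k\qquad\text{whenever }c(s)=1\text{ and }k\ge1.\tag{4}$$

The constants $\eta_k$ do not depend on $s$.

### Step 4. The strategy

At each controlled $s\in S^*$ of colour 0 or 1, choose $\sigma(s)\in K(s)$ with

$$V(\sigma(s))\le V(s)-g(s)/2.\tag{5}$$

Such a choice exists in every case:

- If $g(s)>0$, use the definition of $V^+(s)$ as an infimum.
- If $c(s)=0$, that infimum is attained, by (F).
- If $g(s)=0$ and $c(s)=1$, then (4) forces $v(s)=0$. Every $t\in K(s)$ then has $v(t)=0$, and so $V(t)=0$.

At controlled $s\in S^*$ of colour 2, choose any $\sigma(s)\in K(s)$. Outside $S^*$, choose any successor. This defines an MD strategy $\sigma$.

### Step 5. Optimality

Play $\sigma$ from any $s\in S^*$. By Step 1, $v(X_n)$ is a martingale with values in $[0,1]$. It converges almost surely to a limit $L$, and $\mathbb E_s^\sigma L=v(s)$.

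We claim that **$L=0$ almost surely on the event $\{N=\infty\}$.** Let $\tau\le\infty$ be the first time at which colour 2 occurs, and put

$$Y_n=V(X_{n\wedge\tau})+\frac12\sum_{j<n\wedge\tau}g(X_j).$$

This is a nonnegative supermartingale, by (5) at controlled states and by the definition of $g$ at random states. So $B=\sup_nY_n$ is almost surely finite.

On $\{N=\infty\}$ we have $\tau=\infty$. Almost surely on this event, therefore, $V(X_n)\le B$ for all $n$ and $g(X_n)\to0$. Moreover, colour 1 occurs infinitely often. Passing to the limit in (4) along those times gives $kL\le B$. This holds for every $k$, so $L=0$, proving the claim.

The claim holds for every initial state in $S^*$, and deleting a prefix does not change $L$. By the Markov property, it therefore also applies to the suffix starting at any fixed time. There are countably many times, and every losing play has a suffix with $N=\infty$. Hence $L=0$ on almost all losing plays, and

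$$v(s)=\mathbb E_s^\sigma L\le\mathbb P_s^\sigma(W).\qquad\blacksquare$$

## 4. Proof of Theorem B

Now $N=\sum_nc(X_n)$ and $W=\{N<\infty\}$.

**Lemma.** *Under the hypotheses of Theorem B, for every state $s$ and every $\delta>0$, some MD strategy is δ-optimal from $s$.*

*Proof.* For $0<\theta<1$, define $u(x)=\sup_\pi\mathbb E_x^\pi[\theta^{2N}]$ for $x\in S$, where $\theta^\infty=0$. As $\theta\uparrow1$, we have $\theta^{2N}\uparrow\mathbf 1_W$. So we can fix $\theta$ with $u(s)\ge v(s)-\delta$.

Let $u^+(x)$ be $\sum_tP(x,t)u(t)$ if $x$ is random, and the supremum of $u$ over the successors of $x$ if $x$ is controlled. By (1),

$$u(x)\le\theta^{2c(x)}u^+(x).$$

At each controlled $x$, choose a successor $\sigma(x)$ with $u(\sigma(x))\ge\theta^{c(x)}u^+(x)$. This is possible at colour 0 by (F), and at colour 1 because $\theta<1$.

Then $u(x)\le\theta^{c(x)}\,\mathbb E_x^\sigma[u(X_1)]$ at every state $x$. Iterating, and using $u\le1$, we obtain

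$$u(s)\le\lim_{n\to\infty}\mathbb E_s^\sigma\left[\theta^{c(X_0)+\dots+c(X_n)}\right]=\mathbb E_s^\sigma[\theta^N]\le\mathbb P_s^\sigma(W).\qquad\square$$

For safety, $N$ is always 0 or $\infty$, so $u=v$. The same proof then shows that a finitely branching MDP has an MD safety strategy that is optimal everywhere [1, Proposition 13].

It remains to remove the dependence on the initial state, which we do by Ornstein's argument. Assume $\varepsilon\le1$. List the states as $s_1,s_2,\dots$ and put $\delta_i=\varepsilon2^{-i}$. Starting from the given MDP $M_0$, we build MDPs $M_1,M_2,\dots$ by deleting edges at controlled states. This preserves (F). Write $v_i$ for the value in $M_i$.

By the lemma, $M_{i-1}$ has an MD strategy $\sigma_i$ that is $\delta_i^2$-optimal from $s_i$. Put

$$w_i(x)=\mathbb P_x^{\sigma_i}(W),\qquad G_i=\{x:v_{i-1}(x)-w_i(x)\le\delta_i\}.$$

Then $s_i\in G_i$. Obtain $M_i$ by keeping, at each controlled state in $G_i$, only the edge chosen by $\sigma_i$. This has two consequences.

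**(a) $v_i\ge v_{i-1}-\delta_i$ everywhere.** Take any strategy of $M_{i-1}$, and modify it to switch permanently to $\sigma_i$ on the first visit to $G_i$. The result is a strategy of $M_i$. If the switch occurs at $x$, it lowers the conditional probability of winning by at most $v_{i-1}(x)-w_i(x)\le\delta_i$.

**(b) Every strategy of $M_i$ wins from $s_i$ with probability at least $w_i(s_i)-\delta_i$.** Play $\sigma_i$ from $s_i$. Then $w_i(X_n)$ is a martingale. By (2), $(v_{i-1}-w_i)(X_n)$ is therefore a nonnegative supermartingale, and its initial value is at most $\delta_i^2$. By the maximal inequality, the play leaves $G_i$ with probability at most $\delta_i$. Every strategy of $M_i$ agrees with $\sigma_i$ until the play leaves $G_i$, which proves (b).

Every controlled state eventually retains exactly one edge. These edges define an MD strategy $\sigma$ that is a strategy of every $M_i$. By (b) and then (a), for every $i$,

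$$\mathbb P_{s_i}^\sigma(W)\ge v_{i-1}(s_i)-2\delta_i\ge v(s_i)-\sum_{j<i}\delta_j-2\delta_i=v(s_i)-\varepsilon.\qquad\blacksquare$$

## 5. Proof of Theorem C

The play starts at a controlled state $h$ and proceeds in rounds. In each round, the controller selects a random state $z_i$ with $i\ge1$. From $z_i$, the play moves to a state $b$ with probability $2^{-i}$, and back to $h$ otherwise.

The selection is made in one of two ways:

- A *fan* has an edge $h\to z_i$ for every $i$.
- A *ladder* has controlled states $h=\ell_1,\ell_2,\dots$, with edges $\ell_i\to\ell_{i+1}$ and $\ell_i\to z_i$. It is finitely branching.

The four MDPs are as follows.

| case | selection | only successor of $b$ | objective |
|---|---|---|---|
| 1 | fan | $b$ | avoid $b$ |
| 2 | fan | $h$ | $c(b)=1$, all other colours 0 |
| 3 | ladder | $b$ | $c(z_i)=2$, all other colours 1 |
| 4 | ladder | $h$ | $c(\ell_i)=1$, $c(z_i)=2$, $c(b)=3$ |

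In each case, a play wins exactly when it visits $h$ infinitely often and $b$ finitely often.

**FR strategies lose.** Consider the Markov chain on pairs (mode, state). There are finitely many modes, so a winning run visits some pair $(m,h)$ infinitely often. Any path from $(m,h)$ back to itself passes through some $z_i$. Hence some pair $(m',b)$ is reachable from $(m,h)$.

In a Markov chain in which $y$ is reachable from $x$, almost every run that visits $x$ infinitely often also visits $y$ infinitely often. So the winning runs have probability 0.

**Counting rounds wins.** Fix $k\ge0$ and select $z_{k+j}$ in round $j=1,2,\dots$. The probability that round $j$ leads to $b$ is at most $2^{-k-j}$. So with probability at least $1-2^{-k}$, the play never visits $b$ and wins.

In cases 2 and 4, this strategy always visits $h$ infinitely often. By the Borel–Cantelli lemma, it almost surely visits $b$ only finitely often, so it wins with probability 1. $\blacksquare$
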